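\documentclass[11pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\sO}{{\mathcal O}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\BP}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ord}{ord}

\title[Oguiso's primitivity criterion]{An elementary proof of Oguiso's
primitivity criterion and of its application to Calabi-Yau manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Oguiso's theorem that a birational automorphism of a
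minimal Calabi-Yau variety of Picard number at least two is primitive when it
acts irreducibly on the rational N\'eron-Severi space. The proof uses neither
the minimal model program nor Zariski dense orbits, and the semi-ampleness
hypothesis of the original statement is not needed. We also recover his
examples of Picard number two without determining their flops or movable cones.
\end{abstract}

\maketitle

\section{Introduction}

All varieties in this note are defined over $\C$. Our purpose is to give simple
proofs of the two main results of Oguiso \cite{Og18}: a criterion for
primitivity (Theorem \ref{thm1}, stated here under weaker hypotheses) and the
existence of examples in every dimension at least three (Theorem \ref{thm2}).
We begin with the relevant notion, which is due to Zhang \cite{Zh09}.

\begin{definition}\label{def1}
Let $f$ be a birational automorphism of a projective variety $X$. A dominant
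rational map $\pi : X \dashrightarrow B$ with connected fibers, where $B$ is
projective and $0 < \dim B < \dim X$, is a \emph{non-trivial rational
fibration}. It is \emph{$f$-equivariant} if $\pi \circ f = f_B \circ \pi$ for
some $f_B \in \Bir(B)$. If no such equivariant fibration exists, $f$ is called
\emph{primitive}.
\end{definition}

When $X$ is smooth of dimension $n$ and $A$ is an ample divisor, the
\emph{first dynamical degree} of $f$ is (see \cite{DS05})
$$d_1(f) = \lim_{j \to \infty} \big((f^j)^*A \cdot A^{n-1}\big)^{1/j}.$$
We write $N^1(X)_{\Q}$ for the space of $\Q$-Cartier divisors modulo numerical
equivalence $\equiv$, and $\rho(X)$ for its dimension. As in \cite{Og18}, a
\emph{minimal Calabi-Yau variety} is a $\Q$-factorial terminal projective
variety with $K_X \sim 0$ and $h^1(\sO_X) = 0$. A \emph{Calabi-Yau manifold} is
a simply connected projective manifold with $K_X \sim 0$ and without non-zero
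holomorphic $j$-forms for $0 < j < \dim X$.

\begin{theorem}\label{thm1}
Let $X$ be a $\Q$-factorial terminal projective variety with $K_X \equiv 0$,
for instance a minimal Calabi-Yau variety. Suppose that $\rho(X) \ge 2$ and
that $f \in \Bir(X)$ acts irreducibly on the $\Q$-vector space $N^1(X)_{\Q}$.
Then $f$ is primitive, and $d_1(f) > 1$ when $X$ is smooth.
\end{theorem}

This contains \cite[Theorem 1.2]{Og18}, where one also assumes that every
movable effective divisor becomes semi-ample on some minimal model of $X$. That
assumption would follow from the existence of good minimal models (see the
recent preprint \cite{LA26}), but it plays no role here.

For Calabi-Yau manifolds, the first lemma of our proof already gives more.

\begin{proposition}\label{prop1}
Let $X$ be a Calabi-Yau manifold and $f \in \Bir(X)$. If $1$ is not an
eigenvalue of $f^*$ on $N^1(X)_{\Q}$, then $f$ is primitive.
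\end{proposition}

Theorem \ref{thm1} and Proposition \ref{prop1} are proved in Section 2. In
Section 3 we deduce the second main result of \cite{Og18}.

\begin{theorem}\label{thm2}
In every dimension $n \ge 3$, some Calabi-Yau manifold $M$ with $\rho(M) = 2$
carries a primitive $f \in \Bir(M)$ with $d_1(f) > 1$.
\end{theorem}

Let us compare our argument with the earlier ones. The proof in \cite{Og18}
uses the relative Iitaka fibration to reduce to two cases. Fibers of Kodaira
dimension zero are excluded by means of the semi-ampleness assumption. Fibers of
general type are excluded by the theorem of Amerik and Campana on orbit closures
\cite{AC08} and a result of Lo Bianco \cite{LB19}, whose proof in \cite{Og18}
involves relative canonical models, invariance of plurigenera and
$\mathrm{Isom}$ schemes. The variant of Kaur and Prendergast-Smith \cite{KP24}
follows the same plan. The recent paper \cite{Og26} corrects one step of
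\cite{Og18} and extends the criterion (see Remark \ref{rem2}). It retains both
the semi-ampleness assumption and the division into these two cases.

We do not consider the Kodaira dimension of the fibers at all. An equivariant
fibration has a canonical class, which is fixed by $f^*$ and hence zero. A
computation with power series in one variable then produces a curve orthogonal
to all vertical divisors. So these divisors span a proper invariant subspace,
which is a contradiction.

Each ingredient has a precedent. Bedford, Cantat and Kim \cite{BCK14} used the
invariant Chern class attached to an invariant foliation to study
pseudo-automorphisms of rational threefolds. Invariant subspaces of divisors
coming from the base appear in \cite[Section 4]{LB19} and
\cite[Section 4]{Og26}. Our Lemma \ref{lem22} is a numerical form of the
adjunction formula for a general leaf due to Araujo and Druel \cite{AD13},
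\cite{AD14}, which rests on Seidenberg's theorem on derivations \cite{Se66},
\cite[Section 4]{ADK08}. Druel \cite{Dr18} proved a closely related statement,
on the almost properness of such fibrations of terminal varieties. What this
note adds is that these ideas together prove the criterion. We use none of
these results, and prove directly the little that we need.

\begin{remark}\label{rem1}
Besides resolution of singularities, the theorems of Bertini and Lefschetz, and
basic facts on divisors, we use the following standard results. Here $X$ is a
$\Q$-factorial terminal projective variety with $K_X \equiv 0$.
\begin{enumerate}
\item If $\nu : Y \to X$ is a resolution with exceptional prime divisors $E_i$,
then $K_Y \equiv \sum a_i E_i$ with all $a_i > 0$, by the definition of terminal
singularities.
\item Every $f \in \Bir(X)$ is an isomorphism in codimension one
\cite[Theorem 3.52]{KM98}. Hence $f^*$ permutes the prime divisors of $X$ and
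induces an automorphism of $N^1(X)_{\Q}$, and
$(f_1 \circ f_2)^* = f_2^* \circ f_1^*$.
\item A holomorphic function on the smooth locus $U_{\rm reg}$ of a normal
variety $U$ extends holomorphically to $U$ (Riemann's extension theorem).
\item If a linear automorphism of a finite dimensional real vector space
preserves a closed convex cone with non-empty interior and containing no line,
then its spectral radius is an eigenvalue \cite{Bi67}.
\end{enumerate}
\end{remark}

\section{Proof of Theorem \ref{thm1}.}

In this section, $X$ is a $\Q$-factorial terminal projective variety of
dimension $n$ with $K_X \equiv 0$, and $\pi : X \dashrightarrow B$ is a
non-trivial rational fibration. Put $b = \dim B$ and $r = n - b$, and regard
$\C(B)$ as a subfield of $\C(X)$.

A non-zero rational differential form $\alpha$ on $X$, of any degree, has a
divisor $\dv(\alpha)$. Its coefficient along a prime divisor $P$ is the largest
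integer $j$ such that $z^{-j}\alpha$ is regular at the generic point of $P$,
where $z$ is a local equation of $P$ there. Thus, locally on $X_{\rm reg}$, the
form $\alpha$ is a regular form multiplied by an equation of $\dv(\alpha)$.

Fix a rational $n$-form $\omega \ne 0$ on $X$ and a rational $b$-form
$\eta \ne 0$ on $B$, and set
$$\theta := \pi^*\eta \ne 0, \qquad D := \dv(\omega) - \dv(\theta).$$
(So $D$ is a canonical divisor of the foliation defined by $\pi$.) Call a prime
divisor of $X$ \emph{vertical} if it is a component of $\dv(\varphi)$ for some
$\varphi \in \C(B)^{\times}$. Let $W \subset N^1(X)_{\Q}$ be the subspace
spanned by the vertical prime divisors.

\begin{lemma}\label{lem21}
We have $W \ne 0$. If $f \in \Bir(X)$ and $\pi$ is $f$-equivariant, then
$f^*W = W$ and $f^*D \sim D$.
\end{lemma}

\begin{proof}
A non-constant $\varphi \in \C(B)$ vanishes along some prime divisor of $X$,
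and a prime divisor is not numerically trivial. So $W \ne 0$.

By Remark \ref{rem1}(2), $f^*$ commutes with $\dv$, both for functions and for
forms. As $f^*\C(B) = \C(B)$, it follows that $f^*$ permutes the vertical prime
divisors. Any two non-zero rational forms of top degree on a variety differ by
a rational factor. Hence $f^*\omega$ and $f^*\theta = \pi^*f_B^*\eta$ are
multiples of $\omega$ and $\theta$ by rational functions, and $f^*D \sim D$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop1}]
Suppose that $\pi$ is $f$-equivariant. The class of $D$ is fixed by $f^*$, so
$D \equiv 0$ and thus $\dv(\theta) \equiv 0$. On a simply connected projective
manifold, numerically trivial divisors are principal. Write
$\dv(\theta) = \dv(\psi)$ with $\psi \in \C(X)^{\times}$. Then $\theta/\psi$ is
a non-zero holomorphic $b$-form with $0 < b < n$, a contradiction.
\end{proof}

For the general case we need a curve. Take a resolution $\nu : Y \to X$, with
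$Y$ projective, such that $g := \pi \circ \nu$ is a morphism. We identify
rational functions and forms on $X$ with those on $Y$, and let $K_Y$ be the
divisor of $\omega$ on $Y$. Fix a very ample divisor $A$ on $X$. Choose a
general point $s \in B$, and then general members $A_1, \dots, A_{r-1}$ of
$|A|$. In particular, $B$ is smooth at $s$, the form $\eta$ is regular and
non-zero at $s$, and $g$ is smooth over $s$. The intersection
$$g^{-1}(s) \cap \nu^*A_1 \cap \dots \cap \nu^*A_{r-1}$$
is non-empty because $\dim \nu(g^{-1}(s)) = r$, and it is a smooth curve by
Bertini's theorem. Let $C$ be one of its connected components.

A proper closed subset of $Y$ given in advance meets $g^{-1}(s)$ in dimension at
most $r-1$, and so meets $C$ in a finite set. We apply this to the exceptional
locus of $\nu$ and to the supports of $K_Y$ and $\nu^*D$. In particular,
$C \to \nu(C)$ is birational and $(\nu^*A \cdot C) > 0$.

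\begin{lemma}\label{lem22}
$(K_Y \cdot C) \le (\nu^*D \cdot C)$.
\end{lemma}

\begin{proof}
We compare the local intersection numbers at each point $p \in C$. Take $m > 0$
such that $mD$ is Cartier. On a small affine neighborhood $U$ of $\nu(p)$, let
$h \in \C(X)$ be an equation of $mD$ and let $x_i \in \sO(U)$ be an equation of
$A_i$. Let $y_1, \dots, y_b$ be local coordinates of $B$ centered at $s$. By the
choice of $C$, there is a rational function $t$ such that
$(t, x_1, \dots, x_{r-1}, y_1, \dots, y_b)$ are local coordinates of $Y$
centered at $p$, in which $C$ is the $t$-axis. Write
$$\omega = w \, dt \wedge dx_1 \wedge \dots \wedge dx_{r-1} \wedge \theta .$$
Near $p$, the form $\theta$ is a unit times $dy_1 \wedge \dots \wedge dy_b$, so
$w$ is a local equation of $K_Y$. We have to show that the rational number
$$k := \ord_p(w|_C) - \frac{1}{m}\ord_p(h|_C)$$
is at most $0$. Assume that $k > 0$.

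Consider the vector field $\xi$ which acts on functions by
$$\xi(u) := h^{1/m}\,
\frac{du \wedge dx_1 \wedge \dots \wedge dx_{r-1} \wedge \theta}{\omega}.$$
Locally on $U_{\rm reg}$, in the analytic topology, each branch of $h^{1/m}$ is
a meromorphic function with divisor $\dv(\omega) - \dv(\theta)$. Hence $\xi$ is
a \emph{holomorphic} vector field on $U_{\rm reg}$, defined up to an $m$-th root
of unity. For $u \in \sO(U)$ and $j \ge 0$, the function $(\xi^j u)^m$ is
therefore single-valued and holomorphic on $U_{\rm reg}$. By Remark
\ref{rem1}(3) it extends to $U$. Consequently,
\begin{equation}\label{eq21}
(\xi^j u)|_C \ \text{ is bounded as } t \to 0 .
\end{equation}

In our coordinates, $\xi = h^{1/m} w^{-1}\, \partial/\partial t$. So $\xi$ is
tangent to $C$, and on a punctured neighborhood of $p$ in $C$ it has the form
$$\xi|_C = t^{-k} e(t) \frac{d}{dt}, \qquad e \text{ holomorphic}, \quad
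e(0) \ne 0 .$$
This operator sends a Puiseux series of order $a \ne 0$ to one of order exactly
$a - (k+1)$. Now let $u \in \sO(U)$ with $u|_C \ne 0$, and put
$a = \ord_p(u|_C)$. If $a \notin (k+1)\Z$, then $(\xi^j u)|_C$ has order
$a - j(k+1)$ for every $j$, which contradicts (\ref{eq21}) for large $j$. Thus
$\ord_p(u|_C) \in (k+1)\Z$ for all such $u$.

Since $C \to \nu(C)$ is birational, $t|_C$ is a quotient of two such functions
$u|_C$. Hence $1 \in (k+1)\Z$, which is impossible for $k > 0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
As $f^*$ is irreducible and $\rho(X) \ge 2$, the number $1$ is not an eigenvalue
of $f^*$. Suppose that $\pi$ is $f$-equivariant. Then $D \equiv 0$ by Lemma
\ref{lem21}. By Remark \ref{rem1}(1) and Lemma \ref{lem22},
$$\sum a_i (E_i \cdot C) = (K_Y \cdot C) \le 0 .$$
Every $a_i$ is positive and $C$ lies in no $E_i$. So $(E_i \cdot C) = 0$ for
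all $i$.

Let $P_1, \dots, P_l$ be vertical prime divisors spanning $W$, where $P_j$ is a
component of $\dv(\varphi_j)$ with $\varphi_j \in \C(B)^{\times}$. As $s$ is
general, we may assume that each $\varphi_j$ is regular and non-zero at $s$.
Then the strict transform of $P_j$ is disjoint from $g^{-1}(s)$, hence from $C$.
This strict transform differs from $\nu^*P_j$ by a combination of the $E_i$.
Therefore the linear form
$$\ell : N^1(X)_{\Q} \to \Q, \qquad \ell(G) := (\nu^*G \cdot C),$$
vanishes on $W$, whereas $\ell(A) > 0$. By Lemma \ref{lem21}, $W$ is then a
non-zero proper $f^*$-stable subspace. This contradiction shows that $f$ is
primitive.

For the last assertion we use the Perron-Frobenius argument, as in \cite{Og18}.
Let $X$ be smooth and let $\lambda$ be the spectral radius of $f^*$. The
pseudo-effective cone in $N^1(X)_{\R}$ is $f^*$-stable and contains $A$ in its
interior. The linear form $G \mapsto (G \cdot A^{n-1})$ is positive on the
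non-zero elements of this cone, so it is comparable to a norm there. Hence
$((f^*)^jA \cdot A^{n-1})$ is comparable to the operator norm of $(f^*)^j$,
uniformly in $j$, and $d_1(f) = \lambda$. Since $f^*$ is an automorphism of the
lattice of integral divisor classes, $\det f^* = \pm 1$ and so $\lambda \ge 1$.
By Remark \ref{rem1}(4), $\lambda$ is an eigenvalue, so $\lambda \ne 1$.
\end{proof}

\begin{remark}\label{rem2}
The criterion in \cite[Theorem 1.6]{Og26} also allows the characteristic
polynomial of $f^*$ to be $(x+a)\Phi(x)$, where $a \in \Q_{>0}$ and
$\Phi \in \Q[x]$ is irreducible of degree at least $2$. Our proof covers this
case too. Again $1$ is not an eigenvalue, so $0 \ne W \subset \ker \ell$. As $W$
contains a non-zero effective class, it is not the eigenline of $-a$. So $W$ is
the hyperplane $\ker \Phi(f^*)$, and $\ell(f^*A) = -a\,\ell(A) < 0$. But we may
take $A$ effective and $C$ not contained in the support of $\nu^*f^*A$, and then
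$\ell(f^*A) \ge 0$.
\end{remark}

\section{Proof of Theorem \ref{thm2}.}

The manifolds, the maps and the computation of $f^*$ below are those of
\cite[Section 3]{Og18}. The simplification is that this computation now
suffices: we need not determine the nef cone, the flops, the birational
automorphism group or the movable cone.

Fix $n \ge 3$. Let $M \subset \BP^n \times \BP^n$ be the common zero locus of
$n-1$ general forms of bidegree $(1,1)$ and one general form of bidegree
$(2,2)$. Denote by $\pi_1, \pi_2 : M \to \BP^n$ the projections and by
$h_1, h_2$ the pullbacks of the hyperplane class. By adjunction and the theorems
of Bertini and Lefschetz, $M$ is an $n$-dimensional Calabi-Yau manifold and
$h_1, h_2$ form a basis of its Picard group. The class of $M$ is
$2(H_1 + H_2)^n$, where $H_1, H_2$ are the hyperplane classes of the two
factors. So
$$(h_1^n) = (h_2^n) = 2, \qquad
(h_1^{n-1} \cdot h_2) = (h_1 \cdot h_2^{n-1}) = 2n .$$
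In particular, $\pi_i$ is generically finite of degree $2$. Let
$\tau_i \in \Bir(M)$ be its covering involution. Theorem \ref{thm2} is a
consequence of the following statement.

\begin{theorem}\label{thm31}
The map $f := \tau_1 \circ \tau_2$ is primitive, and
$d_1(f) = 2n^2 - 1 + 2n\sqrt{n^2-1}$.
\end{theorem}

\begin{lemma}\label{lem31}
Neither $\pi_1$ nor $\pi_2$ contracts a divisor.
\end{lemma}

\begin{proof}
By symmetry it is enough to treat $\pi_1$. Fix
$(x,y) \in \BP^n \times \BP^n$. As the equations of $M$ vary, their restrictions
to $\{x\} \times \BP^n$ run through all tuples $(l_1, \dots, l_{n-1}, q)$ of
$n-1$ linear forms and one quadratic form. Vanishing at $y$ imposes $n$
conditions. If moreover $y$ is not an isolated common zero, then either the
$l_i$ are linearly dependent, or they cut out a line through $y$ on which $q$
vanishes identically. Each alternative has codimension $2$ among the tuples
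vanishing at $y$. Hence, for general equations, the points of $M$ which are not
isolated in their $\pi_1$-fiber form a set of dimension at most
$2n - (n+2) = n-2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm31}]
By Lemma \ref{lem31}, $\pi_1$ becomes a finite double cover after removing
closed subsets of codimension at least $2$ from $M$ and $\BP^n$. Therefore
$$h_2 + \tau_1^*h_2 = \pi_1^*(\pi_1)_*h_2 = (h_1^{n-1} \cdot h_2)\, h_1
= 2n\,h_1, \qquad \tau_1^*h_1 = h_1 .$$
The same formulas hold with the indices exchanged. So, in the basis $h_1, h_2$,
$$f^* = \tau_2^* \circ \tau_1^* =
\begin{pmatrix} -1 & 0 \\ 2n & 1 \end{pmatrix}
\begin{pmatrix} 1 & 2n \\ 0 & -1 \end{pmatrix} =
\begin{pmatrix} -1 & -2n \\ 2n & 4n^2-1 \end{pmatrix}.$$
This matrix has eigenvalues $2n^2 - 1 \pm 2n\sqrt{n^2-1}$. Neither of them is
$1$, so $f$ is primitive by Proposition \ref{prop1}. As we saw in Section 2,
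$d_1(f)$ is the spectral radius of $f^*$, that is, the larger eigenvalue.
\end{proof}

\end{document}
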